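\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The closure of the set of admissible speeds\\ in periodic bistable reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spatially periodic bistable reaction-diffusion equation has a pulsating wave in every direction, and so defines a speed function on the unit sphere. This function cannot change sign. Ding and Giletti showed that its values can be prescribed in finitely many rational directions, and conjectured that any continuous speed function might be attained. We prove that, in every dimension $d\geq2$, the uniform closure of the set of speed functions is exactly the set of continuous functions which do not change sign. The approximation can be made exact on any finite set of directions, rational or not, and on the whole zero set of the target. We also show that the conjecture is false without the closure, because a speed function is locally Lipschitz continuous wherever it does not vanish. Our construction uses small inclusions which exert on the wave a dry friction whose strength is a prescribed polynomial of the direction.
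\end{abstract}

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq:main}
\partial_t u=\Delta u+f(x,u),\qquad t\in\R,\ x\in\R^d,
\end{equation}
where $f$ is periodic in $x$. In the bistable case, the transition between the two stable states travels in each direction $e\in\Sp$ at a well-defined speed $c^*(e)$. We ask which functions $c^*$ can be produced by a choice of $f$. The setting is that of Ding and Giletti~\cite{dg}.

\begin{defi}\label{def:bistable}
Equation \eqref{eq:main} is \textbf{bistable} with period $L=(L_1,\dots,L_d)\in(0,\infty)^d$ if $f\in C^1(\R^{d+1})$ and the following hold:
\begin{itemize}
\item $f(x+nL,u)=f(x,u)$ for all $n\in\Z^d$, where $nL=(n_1L_1,\dots,n_dL_d)$;
\item $0$ and $1$ are linearly stable steady states;
\item all other $L$-periodic steady states with values in $[0,1]$ are linearly unstable.
\end{itemize}
\end{defi}

Linear stability (resp.\ instability) of $\bar u$ means that the $L$-periodic principal eigenvalue of $\Delta+\partial_uf(x,\bar u)$ is negative (resp.\ positive).

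\begin{defi}
A \textbf{pulsating wave} with direction $e\in\Sp$ and speed $c\neq0$ is a solution $0<U<1$ of \eqref{eq:main} of the form $U(t,x)=\Phi(x\cdot e-ct,x)$, where $\Phi$ is $L$-periodic in $x$, and $\Phi(-\infty,\cdot)=1$, $\Phi(+\infty,\cdot)=0$ uniformly. A pulsating wave with speed $0$ is a steady state $0<U<1$ which tends to $1$ as $x\cdot e\to-\infty$ and to $0$ as $x\cdot e\to+\infty$.
\end{defi}

We rely on the following known result; see \cite{ducrot,gr} and \cite[Theorem 1]{dg}.

\begin{theo}\label{th:known}
If \eqref{eq:main} is bistable, then it has a pulsating wave in each direction $e$, and the speed $c^*(e)$ of such a wave is unique. If $c^*(e)\neq0$, the wave can be taken monotone in time, and $c^*(e)$ has the sign of the integral of $f$ over $(0,L_1)\times\cdots\times(0,L_d)\times(0,1)$.
\end{theo}

\subsection{Admissible speeds and main results}

A function on $\Sp$ is \emph{admissible} if it is the speed function $c^*$ of some bistable equation. Let $\mathcal A$ be the set of admissible functions, and let
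$$\mathcal C:=\{c\in C(\Sp):\ c\geq0\}\cup\{c\in C(\Sp):\ c\leq0\}.$$

Ding and Giletti \cite{dg} proved that $\mathcal A=\mathcal C$ when $d=1$. For $d\geq2$, they proved that values of one sign can be prescribed in finitely many directions with rational coordinates, or more generally in finitely many directions commensurate with a common rectangular lattice. Their result does not control the speed in the remaining directions. They conjectured that any continuous speed function may be admissible, that is, that $\mathcal C\subset\mathcal A$.

Several properties of $c^*$ are known. Guo \cite{guo} obtained its continuity and differentiability when no speed vanishes, under additional assumptions on $f$. Ding, Liang and Liu \cite{dll} proved continuity with zero speeds allowed, when $\partial_uf$ is locally Lipschitz in $u$. The examples of \cite{dg} were used in \cite{gr2,ghr} to produce spreading shapes with corners and a failure of the Huygens principle. A different realization problem, for the phase dynamics of one-dimensional fronts, was solved in \cite{dlx}. As far as we know, the finite interpolation theorem of \cite{dg} has remained the best result on the size of $\mathcal A$.

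Our main theorem controls all directions at once.

\begin{theo}\label{th:main}
Let $d\geq2$, $c\in\mathcal C$ and $\eta>0$, and let $E$ be any finite subset of $\Sp$. There exists $f\in C^\infty(\R^{d+1})$ such that \eqref{eq:main} is bistable and
\begin{itemize}
\item[$(i)$] $|c^*(e)-c(e)|\leq\eta$ for all $e\in\Sp$;
\item[$(ii)$] $c^*=c$ on $E$;
\item[$(iii)$] $c^*=0$ on a neighborhood of $\{c=0\}$.
\end{itemize}
\end{theo}

Statement $(ii)$ alone contains the higher dimensional theorem of \cite{dg} and removes its arithmetic condition. By $(i)$ and $(iii)$, there are equations whose waves move in an arbitrarily narrow cone of directions and are pinned in all the others.

In general one cannot take $\eta=0$.

\begin{theo}\label{th:lip}
For every bistable equation, $c^*$ is continuous on $\Sp$ and locally Lipschitz continuous on $\{c^*\neq0\}$.
\end{theo}

Such an obstruction is already suggested by \cite{guo}. The point of Theorem \ref{th:lip} is that it holds in the whole class of Definition \ref{def:bistable}, where the conjecture was made. Together, the two theorems settle that conjecture.

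\begin{cor}\label{cor:closure}
Let $d\geq2$. The closure of $\mathcal A$ for the uniform norm is $\mathcal C$. However, $\mathcal A$ is meagre in $\mathcal C$, and for instance $e\mapsto1+\sqrt{|e_1|}$ is not admissible, where $e_1$ is the first coordinate of $e$.
\end{cor}

When $c^*>0$, an invading solution with compactly supported initial datum asymptotically fills $tW^*$, where
$$W^*=\{x\in\R^d:\ x\cdot e\leq c^*(e)\hbox{ for all }e\in\Sp\};$$
see \cite{rossi,gr2}. The set $W^*$ is convex, and up to an arbitrarily small error there is no other constraint on it.

\begin{cor}\label{cor:wulff}
Let $K\subset\R^d$, $d\geq2$, be a compact convex set with $0$ in its interior, and let $\eta\in(0,1)$. There is a bistable equation with $c^*>0$ and $(1-\eta)K\subset W^*\subset(1+\eta)K$.
\end{cor}

We do not obtain a description of $\mathcal A$ itself. In particular, we do not know whether every smooth positive function is exactly admissible.

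\subsection{The mechanism}

The following heuristics are not used in the proofs. As in \cite{dg}, we start from a balanced homogeneous reaction. We add a small positive term, which pushes the wave forward equally in all directions, and a periodic array of very small inclusions. In each inclusion, $f$ oscillates rapidly in $u$, like $-\mathrm{Re}(b(y)e^{iu/\delta})$ in a local variable $y$. The phase $u/\delta$ varies across the inclusion according to the direction $e$ of the wave. The total force exerted by the inclusion therefore oscillates with amplitude $|\int b(y)e^{-ie\cdot y}dy|$, and this can be any nonnegative polynomial $Q(e)$.

If the inclusion is rigid compared with its surroundings, this force does not average out. The value of $u$ inside sticks near the position of greatest resistance, slips by one period, and sticks again. The wave then feels a dry friction $Q(e)$, and its speed is proportional to $\max\{1-Q(e),0\}$. We obtain the rigidity by a change of unknown which turns part of the reaction term into a large conductivity.

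Stick-slip in an oscillating energy is the classical Prandtl--Tomlinson model of friction; see \cite{mielke,gd} for mathematical treatments. Reactions oscillating in $u$ were homogenized in \cite{cdn}, and pinning by a given dry friction was studied in \cite{cds}. Our correctors around the inclusions are in the spirit of Cioranescu and Murat \cite{cm}, and the change of unknown is a nonlinear version of the ground state transform. The final rescaling, and the use of a topological argument to reach exact values, follow \cite{dg}.

\section{Preliminaries: Barriers and regularity of wave speeds}\label{sec:prelim}

In this section \eqref{eq:main} is any bistable equation. We give a comparison criterion for the speed and deduce Theorem \ref{th:lip}. We write
$$\cP[w]:=\partial_tw-\Delta w-f(x,w).$$
Two transformations preserve bistability. Replacing $f$ by $\alpha^2f(\alpha x,u)$, with $\alpha>0$, multiplies $c^*$ by $\alpha$. Replacing $f$ by $-f(-x,1-u)$ changes $c^*$ into $-c^*$.

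\subsection{Barriers}

Given $e\in\Sp$ and $c\in\R$, set $z=ct-x\cdot e$. Limits as $z\to\pm\infty$ are always uniform in $(t,x)$.

\begin{defi}
A bounded function $w\in C^{1,2}(\R\times\R^d)$ is an \textbf{upper barrier} with direction $e$ and speed $c$ if
$$\cP[w]\geq0,\qquad\inf w>0,\qquad\limsup_{z\to-\infty}w<1<\liminf_{z\to+\infty}w.$$
It is a \textbf{lower barrier} if
$$\cP[w]\leq0,\qquad\sup w<1,\qquad\limsup_{z\to-\infty}w<0<\liminf_{z\to+\infty}w.$$
A barrier is \textbf{strict} if $\inf|\cP[w]|>0$.
\end{defi}

\begin{lem}\label{lem:comp}
If there is an upper (resp.\ lower) barrier with direction $e$ and speed $c$, then $c^*(e)\leq c$ (resp.\ $c^*(e)\geq c$).
\end{lem}

\begin{proof}
Let $w$ be an upper barrier and $U$ a wave in the direction $e$. If $nL\cdot e$ is large, then $U(0,x+nL)\leq w(0,x)$ in $\R^d$. By comparison, $U(t,x+nL)\leq w(t,x)$ for all $t\geq0$. Suppose that $c^*(e)>c$, and take $x=\frac12(c+c^*(e))te$ with $t\to+\infty$. The left side tends to $1$ while $z\to-\infty$, a contradiction. Lower barriers are handled symmetrically.
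\end{proof}

The next lemma is a version of an argument of Fife and McLeod \cite{fm}.

\begin{lem}\label{lem:strict}
Let $v\in C^{1,2}(\R\times\R^d)$ take values in $[0,1]$, with $v\to1$ as $z\to+\infty$ and $v\to0$ as $z\to-\infty$. Assume that $\cP[v]$ is positive (resp.\ negative), and bounded away from $0$ on each set $\{|z|\leq R\}$. Then there is a strict upper (resp.\ lower) barrier with direction $e$ and speed $c$.
\end{lem}

\begin{proof}
Mollifying the principal eigenfunctions at $0$ and $1$, we find $\mu_0>0$ and smooth positive periodic functions $\phi_0,\phi_1$ such that $\Delta\phi_i+\partial_uf(x,i)\phi_i\leq-2\mu_0\phi_i$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Set
$$w=v\pm\alpha\big(\zeta(z)\phi_1(x)+(1-\zeta(z))\phi_0(x)\big),$$
with the sign of $\cP[v]$. If $R$ is large and $\alpha>0$ is small, the continuity of $\partial_uf$ gives
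$$\pm(\cP[w]-\cP[v])\geq\alpha\mu_0\min\{\min\phi_0,\min\phi_1\}\qquad\hbox{on }\{|z|\geq R\}.$$
On $\{|z|\leq R\}$ we have $\cP[w]=\cP[v]+O(\alpha)$. Hence $w$ is a strict barrier for small $\alpha$.
\end{proof}

\subsection{Dependence on the direction and on the reaction}

\begin{lem}\label{lem:tilt}
Let $0<c_1<c_2$. There is $K>0$ with the following property. If $c:=c^*(e)\in[c_1,c_2]$, $0<h\leq1$, and $e'\in\Sp$ satisfies $|e'-e|\leq h$, then there are strict upper and lower barriers with direction $e'$ and respective speeds $c+Kh$ and $c-Kh$.
\end{lem}

\begin{proof}
Here constants depend only on $f$, $c_1$ and $c_2$. Let $U$ be a monotone wave in the direction $e$. The function $W=\partial_tU$ is a strong solution of $\partial_tW=\Delta W+\partial_uf(x,U)W$, and it is positive by the strong maximum principle. Choose $n\in\Z^d$ with $|n|\leq C$ and $T:=nL\cdot e/c\in[5,C]$. Since $W$ is invariant under the shift $(T,nL)$, the parabolic Harnack inequality gives
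$$W(t',x')=W(t'-T,x'-nL)\leq CW(t,x)\qquad\hbox{if }|t'-t|\leq2,\ |x'-x|\leq2.$$
Interior estimates then yield $|\nabla W|\leq CW$.

As $f$ is only $C^1$, we average in time and set $U_h(t,x)=h^{-1}\int_0^hU(t+s,x)\,ds$. This function is of class $C^2$, and the preceding bounds imply
$$\partial_tU_h\geq\frac WC,\qquad|\nabla\partial_tU_h|\leq CW,\qquad|\partial_t^2U_h|\leq\frac{CW}h,\qquad|\cP[U_h]|\leq ChW.$$
Let $q=(e-e')/c$, $\tau=(1\pm Kh/c)t+q\cdot x$ and $v^\pm(t,x)=U_h(\tau,x)$. Then $c\tau-x\cdot e=(c\pm Kh)t-x\cdot e'$, and
$$\cP[v^\pm](t,x)=\Big(\pm\frac{Kh}c\,\partial_tU_h-2q\cdot\nabla\partial_tU_h-|q|^2\partial_t^2U_h+\cP[U_h]\Big)(\tau,x).$$
Since $|q|\leq h/c_1$, we get $\pm\cP[v^\pm]\geq hW(\tau,x)$ for large $K$. By periodicity, $W(\tau,x)$ is bounded away from $0$ when $c\tau-x\cdot e$ is bounded. Lemma \ref{lem:strict} applies.
\end{proof}

A strict barrier remains a barrier when $f$ is slightly changed in the uniform norm. Taking $e'=e$ and using Lemma \ref{lem:comp}, we obtain the following variant of \cite[Lemma 2.5]{dg}.

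\begin{lem}\label{lem:cont}
Let $f$ and $f_n$ be bistable, with speed functions $c^*$ and $c^*_n$. If $f_n-f\to0$ uniformly and $c^*(e)>0$, then $c_n^*(e)\to c^*(e)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:lip}]
By Theorem \ref{th:known} and the symmetry above, we may assume that $c^*\geq0$. We have $|f(x,u)|\leq Cu(1-u)$ for $u\in[0,1]$. The function $v=(1+\exp(-z))^{-1}$ therefore satisfies $\cP[v]\geq v(1-v)$ when $c=C+2$. By Lemmas \ref{lem:strict} and \ref{lem:comp}, $c^*$ is bounded.

Lemmas \ref{lem:tilt} and \ref{lem:comp} now give, for each $c_1>0$, a constant $K$ such that
$$|c^*(e')-c^*(e)|\leq K|e'-e|\qquad\hbox{whenever }c^*(e)\geq c_1\hbox{ and }|e'-e|\leq1.$$
This is the local Lipschitz property. It also shows that a direction with zero speed cannot be a limit of directions with speeds at least $c_1$. Thus $c^*$ is continuous at its zeros as well.
\end{proof}

\section{A medium with direction-dependent friction}\label{sec:medium}

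From now on $d\geq2$. We set
$$f_0(u)=u(1-u)(u-1/2),\qquad p_0(u)=\frac{u(1-u)}{\sqrt2},\qquad p_*=p_0(3/4),\qquad J=[5/8,7/8].$$
Notice that $p_0p_0'=-f_0$ and that $f_0>0$ on $J$. This section and the next one are devoted to the following result.

\begin{prop}\label{prop:key}
Let $\eta>0$, and let $\cQ$ be a compact subset of a finite dimensional space of real polynomials on $\R^d$, with $Q\geq0$ on $\Sp$ for all $Q\in\cQ$. There exist $\nu>0$, $\eps>0$ and functions $f_Q\in C^\infty(\R^{d+1})$, $Q\in\cQ$, such that:
\begin{itemize}
\item[$(i)$] $f_Q=f_0$ for $u\notin J$, and $Q\mapsto f_Q-f_0$ is continuous for the uniform norm;
\item[$(ii)$] equation \eqref{eq:main} with $f=f_Q$ is bistable with period $(\eps,\dots,\eps)$;
\item[$(iii)$] its speed function $c_Q^*$ satisfies, for all $e\in\Sp$,
$$1-Q(e)-\eta\ \leq\ \frac{c_Q^*(e)}\nu\ \leq\ \max\{1-Q(e)+\eta,\,0\}.$$
\end{itemize}
\end{prop}

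Three parameters will be chosen, in this order: a large contrast $k\geq2/p_*$, a small force $\sigma>0$, and a small period $\eps>0$. We use the following conventions.
\begin{itemize}
\item Constants written $C$ or implied in $O(\cdot)$ depend only on $d$ and $\cQ$.
\item Constants written $C_*$ or implied in $O_*(\cdot)$ may also depend on $k$ and $\sigma$.
\item The symbol $o(1)$ refers to the limit $\eps\to0$ with $k$ and $\sigma$ fixed.
\end{itemize}
All estimates are uniform in $(t,x)$, in $e\in\Sp$ and in $Q\in\cQ$.

\subsection{A single inclusion}

Let $B_R$ be the open ball of radius $R$ centered at $0$. Fix radial functions $\varphi\in C_c^\infty(B_{1/2})$ and $\psi\in C_c^\infty(B_2)$ with $\varphi\geq0$, $\int\varphi=1$, $0\leq\psi\leq1$ and $\psi=1$ on $B_1$. We write $\psi_R(y)=\psi(y/R)$.

We first define the oscillating force. The number $\varphi_*=\int\varphi(y)\exp(-ie\cdot y)\,dy$ is positive and independent of $e\in\Sp$. Set
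$$b=\varphi_*^{-1}\,Q(-i\nabla)\varphi,\qquad g(y,\theta)=-\mathrm{Re}\big(b(y)\exp(i\theta)\big).$$
Then $g$ is linear in $Q$, is supported in $B_{1/2}$ with respect to $y$, and satisfies $|g|+|\partial_\theta g|\leq C$. Integration by parts gives $\int b(y)\exp(-ie\cdot y)\,dy=Q(e)$. Hence the function
\begin{equation}\label{eq:G}
G(y,\theta):=g(y,\theta-e\cdot y)+Q(e)\cos\theta\,\varphi(y)
\end{equation}
has zero integral in $y$, for every $\theta$.

Next we define the change of unknown. Let $\ell=1/(100k)$ and $I=[3/4,3/4+\ell]$. Choose a smooth function $\xi$, compactly supported in the interior of $J$, with $\xi'=1$ on $I$ and $\xi'\geq-1/(2k)$ on $\R$. Choose also smooth functions $\beta,\tilde\beta:\R\to[0,1]$, compactly supported in the interior of $I$, with $\int\beta\geq\ell/2$ and $\tilde\beta=1$ on $\supp\beta$. Set
$$\Psi(y,s)=s+(k-1)\psi(y)\xi(s),\qquad a(y,s)=(\partial_s\Psi(y,s))^2,\qquad\cL_s=\dv_y(a(y,s)\nabla_y\,\cdot\,).$$
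Since $\partial_s\Psi\geq1/2$, the map $\Psi(y,\cdot)$ is an increasing diffeomorphism of $\R$, equal to the identity outside $J$. We have $a=1$ if $y\notin\supp\psi$ or $s\notin J$. For $s\in I$, the coefficient $a$ does not depend on $s$ and equals $k^2$ in $B_1$; we then write $\cL_I$ for $\cL_s$.

The two correctors below describe the response of the inclusion to an outer gradient and to the force $G$.

\begin{lem}\label{lem:chi}
There is a smooth map $\chi:\R^d\times\R\to\R^d$ such that $\cL_s(y+\chi(y,s))=0$ componentwise, $\chi(0,s)=0$, and
\begin{itemize}
\item[$(i)$] $\chi=0$ if $s\notin J$;
\item[$(ii)$] $\chi(y,s)=D(s)\,y/|y|^d$ for $|y|\geq2$, with $D$ a smooth function;
\item[$(iii)$] $y+\chi(y,s)=\kappa y$ for $|y|\leq1$ and $s\in I$, with $\kappa>0$ depending only on $k$ and $d$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\rho=|y|$. The map $R(\rho)y/\rho$ is annihilated by $\cL_s$ if $(a\rho^{d-1}R')'=(d-1)a\rho^{d-3}R$. Since $a$ is constant in $y$ on $B_1$, there is a solution with $R(\rho)=\rho$ for $\rho\leq1$. It depends smoothly on $s$, and the equation shows that $R$ and $R'$ remain positive. For $\rho\geq2$ we have $R=\alpha_1\rho+\alpha_2\rho^{1-d}$, so that $\alpha_1>0$. Take $y+\chi=R(\rho)y/(\alpha_1\rho)$.
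\end{proof}

\begin{lem}\label{lem:Z}
Let $Z(\cdot,\theta)$ solve $\cL_IZ=-k^2G(\cdot,\theta)$ in $B_5$, with $Z=0$ on $\partial B_5$. Then, with constants independent of $k$,
$$|Z|\leq C,\qquad\cL_I(\psi_2Z)=-k^2G+O(1).$$
\end{lem}

\begin{proof}
Since $G$ has zero integral, the Poincar\'e--Wirtinger inequality gives
$$k^2\int_{B_1}|\nabla Z|^2\leq\int_{B_5}a|\nabla Z|^2=k^2\int_{B_1}GZ\leq Ck^2\|\nabla Z\|_{L^2(B_1)}.$$
Thus $\|\nabla Z\|_{L^2(B_1)}\leq C$. The flux of $a\nabla Z$ through $\partial B_\rho$ vanishes for $1/2\leq\rho\leq5$. As $a$ is radial, the mean of $Z$ on these spheres does not depend on $\rho$, and so it is zero. It follows that $\|Z\|_{L^2(B_1)}\leq C$.

In $B_1$ we have $\Delta Z=-G$, whence $|Z|\leq C$ in $B_{3/4}$. The maximum principle extends this bound to $B_5$. Finally, $Z$ is harmonic outside $\supp\psi$, so $|\nabla Z|\leq C$ for $2\leq|y|\leq4$. This annulus contains the support of $\nabla\psi_2$, and $a=1$ there.
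\end{proof}

The function $Z$ is a linear combination of $\cos\theta$ and $\sin\theta$. Its derivatives in $y$ and $\theta$ are $O_*(1)$.

\subsection{Definition of the reaction term}

Define $\lambda$, $m$, the radius $r$ and the wavelength $\delta$ by
\begin{equation}\label{eq:scales}
\lambda=\frac\kappa k,\qquad m=k^2\lambda=k\kappa,\qquad m\,r^{d-1}=\sigma\eps^d,\qquad\delta=\kappa p_*r.
\end{equation}
Then $r/\eps=o(1)$, and we assume that $r\leq\eps/100$. For $x\in\R^d$, we denote by $x_j=\eps j$ a nearest point of $\eps\Z^d$, and we set
$$y=\frac{x-x_j}r.$$
We define $f=f_Q$ by
\begin{align}
F(x,s)&=f_0(s)+\sigma\beta(s)+\frac\lambda r\,\beta(s)\,g\Big(y,\frac s\delta\Big),\label{eq:F}\\
f(x,\Psi(y,s))&=\partial_s\Psi(y,s)\,F(x,s)-\frac1{r^2}\Delta_y\Psi(y,s).\label{eq:f}
\end{align}
For $|y|\geq2$ this gives $f=f_0+\sigma\beta$, so $f$ is smooth and $\eps\Z^d$-periodic. It equals $f_0$ for $u\notin J$ and it is affine in $Q$. This proves Proposition \ref{prop:key}$(i)$.

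If $u=\Psi(y,v)$, the chain rule gives $\cP[u]=\partial_s\Psi(y,v)\,\cN[v]$, where
\begin{equation}\label{eq:N}
\cN[v]=\partial_tv-\Delta v-\frac1r\,\frac{\nabla_ya}a(y,v)\cdot\nabla v-\frac{\partial_sa}{2a}(y,v)\,|\nabla v|^2-F(x,v).
\end{equation}
We will work with the unknown $v$.

\subsection{Bistability}

\begin{lem}\label{lem:bistable}
If $\sigma$ is small depending on $k$, and $\eps$ is small depending on $k$ and $\sigma$, then \eqref{eq:main} with $f=f_Q$ is bistable with period $(\eps,\dots,\eps)$ for every $Q\in\cQ$.
\end{lem}

\begin{proof}
The states $0$ and $1$ are linearly stable because $f=f_0$ near them. Let $\bar u=\Psi(y,v)$ be another periodic steady state with values in $[0,1]$. Then $0\leq v\leq1$.\smallskip

{\it Step 1: $v$ is almost constant.} In this step and the next, derivatives and integrals are taken in the variable $x/\eps$, on the unit torus. Let $\tilde a=a(y,v(x))$, which lies between two positive constants depending only on $k$. The equation $\cN[v]=0$ becomes
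$$\dv(\tilde a\nabla v)-\tfrac12\partial_sa(y,v)|\nabla v|^2+\eps^2\tilde aF(x,v)=0.$$
With $\gamma=1+\max|\partial_sa|/a$, the functions $w_\pm=\exp(\pm\gamma v)$ therefore satisfy
\begin{equation}\label{eq:exp}
\dv(\tilde a\nabla w_\pm)\geq\gamma\tilde aw_\pm\big(|\nabla v|^2\mp\eps^2F(x,v)\big).
\end{equation}
The last term of \eqref{eq:F} is $O_*(1/r)$ and is supported in a set of measure at most $C(r/\eps)^d$. Hence $\|\eps^2F(x,v)\|_{L^d}\leq C_*\eps$.

Integrating \eqref{eq:exp} gives $\|\nabla v\|_{L^2}=o(1)$. If $\bar v$ denotes the mean of $v$, it follows that $w_\pm-\exp(\pm\gamma\bar v)=o(1)$ in $L^2$. We apply to these subsolutions the local maximum estimate \cite[Theorem 8.17]{gt}, the right side being in $L^d$ with $d>d/2$. We obtain $\max w_\pm\leq\exp(\pm\gamma\bar v)+o(1)$. Thus $v-\bar v=o(1)$ uniformly.\smallskip

{\it Step 2: $\bar u$ takes no value in $J$.} Otherwise $v$ takes a value in $J$. By Step 1, $v$ then lies everywhere in $[9/16,15/16]$, where $f_0$ is positive. Integrating \eqref{eq:exp} for $w_-$, and using \eqref{eq:F} and \eqref{eq:scales}, we get
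$$0\geq\int\tilde aw_-F(x,v)\geq c_k-C_k\,\frac\lambda r\Big(\frac r\eps\Big)^d=c_k-\frac{C_k\sigma}{k^2}.$$
Here $c_k$ and $C_k$ are positive and independent of $\sigma$ and $\eps$. This is impossible for small $\sigma$.\smallskip

{\it Step 3: Instability.} By Step 2, $\Delta\bar u+f_0(\bar u)=0$ and $\partial_uf(x,\bar u)=f_0'(\bar u)$. We conclude as in \cite{dg}. If $\bar u$ is constant, it equals $1/2$ and is linearly unstable. If not, some partial derivative of $\bar u$ is a sign-changing periodic eigenfunction of $\Delta+f_0'(\bar u)$ with eigenvalue $0$. The principal eigenvalue is then positive.
\end{proof}

\section{Estimates on the wave speeds}\label{sec:speeds}

We now prove Proposition \ref{prop:key}$(iii)$. Fix $e\in\Sp$ and $Q\in\cQ$. We build the two barriers together: the upper sign always refers to the upper barrier, and we often omit the superscript $\pm$. Each barrier is a planar wave corrected near the inclusions.

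\subsection{The planar profiles}

Let $M\geq1$ be a constant depending only on $d$ and $\cQ$, to be fixed in the proof of Lemma \ref{lem:barrier}. We assume that $k\geq M+1$ and we set
\begin{gather*}
\omega(s)=\frac{M\tilde\beta(s)+\ell}k,\qquad\Sigma^\pm(y,s)=Q(e)\beta(s)\varphi(y)\mp\omega(s)\psi_4(y),\\
\mu^\pm(s)=\int_{\R^d}\Sigma^\pm(y,s)\,dy,\qquad H^\pm=\beta-\mu^\pm\pm\frac\ell k.
\end{gather*}
The first term of $\Sigma^\pm$ is the friction, and the second is a margin which will absorb the errors. Since $0<\omega\leq1$, we have $|\Sigma^\pm|+|H^\pm|\leq C$. The constants $C$ below do not depend on $M$.

Outside $I$, the function $H^\pm$ is a constant with the sign $\pm$. For small $\sigma$, the function $f_0+\sigma H^\pm$ thus has exactly three zeros, all simple. Its extreme zeros $\underline s<\overline s$ do not depend on $e$ or $Q$, and
\begin{equation}\label{eq:ends}
0<\pm\underline s\leq C\sigma,\qquad0<\pm(\overline s-1)\leq C\sigma.
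\end{equation}
By \cite{fm}, there are $c^\pm\in\R$ and $V=V^\pm$ such that $V'>0$ and
\begin{equation}\label{eq:V}
c^\pm V'=V''+f_0(V)+\sigma H^\pm(V),\qquad V(-\infty)=\underline s,\quad V(+\infty)=\overline s.
\end{equation}
We define $p$ on $(\underline s,\overline s)$ by $V'=p(V)$, and we let
$$\nu=\sigma\int_0^1\beta\ \Big/\int_0^1p_0.$$

\begin{lem}\label{lem:V}
If $\sigma$ is small depending on $k$, then $|c^\pm|\leq1/2$, $|p-p_*|\leq1/k$ on $I$, and
\begin{equation}\label{eq:cpm}
\Big|\frac{c^\pm}\nu-(1-Q(e))\Big|\leq\frac{CM}k.
\end{equation}
Moreover $|V'|+|V''|\leq C$ on $\R$, and $|p'|\leq C$ on $J$.
\end{lem}

\begin{proof}
Equation \eqref{eq:V} reads $c^\pm p=pp'+f_0+\sigma H^\pm$, and $p$ vanishes at $\underline s$ and $\overline s$. Since $\int_0^1f_0=0$, integration gives
$$c^\pm\int_{\underline s}^{\overline s}p=\sigma\int_0^1H^\pm+O(\sigma^2).$$
As $p>0$, this implies $c^\pm\int_{\underline s}^sp=O(\sigma)$ for every $s$. Integrating up to $s$, we deduce that $p^2=p_0^2+O(\sigma)$. Hence
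$$c^\pm\int_0^1p_0=\sigma\Big(\int_0^1H^\pm+O(\sqrt\sigma)\Big),\qquad\hbox{where}\quad\int_0^1H^\pm=(1-Q(e))\int_0^1\beta+O\Big(\frac{M\ell}k\Big).$$
Since $\int\beta\geq\ell/2$, \eqref{eq:cpm} follows for small $\sigma$. The other claims follow from $p^2=p_0^2+O(\sigma)$, from $|p_0-p_*|\leq\ell$ on $I$, and from the equation.
\end{proof}

\subsection{Construction of the barriers}

For the lower barrier we take $c=c^-$. For the upper barrier we take any $c$ such that $\max\{c^+,0\}<c\leq1$. The estimates below are uniform in this choice. Set
$$z=ct-x\cdot e,\qquad s_j=s_j(t)=V(ct-x_j\cdot e).$$
We need three more ingredients.

The first one spreads the force of an inclusion over its cell. For $s\in[-1,2]$, let $\Gamma(\cdot,s)$ be the radial solution of
\begin{equation}\label{eq:Gamma}
\dv\Big(a\Big(\frac xr,s\Big)\nabla\Gamma\Big)=\frac mr\,\Sigma\Big(\frac xr,s\Big)-\sigma\mu(s)\,\varphi\Big(\frac x\eps\Big)
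\end{equation}
with compact support in $B_{\eps/2}$. It exists because the right side is smooth, radial, compactly supported in $B_{\eps/2}$, and has integral $(mr^{d-1}-\sigma\eps^d)\mu(s)=0$. Integrating \eqref{eq:Gamma} over balls, we find $|\nabla\Gamma|+|\nabla\partial_s\Gamma|\leq C_*$, and so
\begin{equation}\label{eq:Gamma1}
|\Gamma|+|\partial_s\Gamma|\leq C_*\eps.
\end{equation}
In the same way, using $a=k^2$ and $m=k^2\lambda$,
\begin{equation}\label{eq:Gamma2}
|\nabla\Gamma(x,s)|\leq C\lambda+o(1)\qquad\hbox{for }|x|\leq r/2,\ s\in I.
\end{equation}

The second ingredient is a smooth $\Z^d$-periodic solution $\Theta$ of $\Delta\Theta=\sum_{n\in\Z^d}\varphi(\cdot-n)-1$. With it we define
$$A(s)=s+\sigma\eps^2\mu(s)\Theta(0)+\Gamma(0,s),\qquad\theta_j=\theta_j(t)=\frac{A(s_j(t))}\delta.$$
By \eqref{eq:Gamma1}, $A(s)=s+o(1)$ and $A'=1+o(1)$. We may assume that $A'\geq1/2$.

The third ingredient is used only in the upper barrier, and models the stick-slip motion. Let
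\begin{equation}\label{eq:Lambda}
\Lambda=1+\frac{8\lambda\max|g|}{r\,c\,p_*}.
\end{equation}
Let $S:\R\to\R$ be smooth and increasing, with $S(0)=0$, $S(\theta+2\pi)=S(\theta)+2\pi$ and
\begin{equation}\label{eq:S}
S'(\theta)\geq\Lambda\qquad\hbox{whenever }\dist(S(\theta),2\pi\Z)\geq1/k.
\end{equation}
One may take for $S^{-1}$ the primitive of a smooth positive $2\pi$-periodic function of mean $1$ which is at most $1/\Lambda$ at distance $1/k$ or more from $2\pi\Z$. Notice that $|S(\theta)-\theta|\leq2\pi$.

We now define
\begin{equation}\label{eq:v}
\begin{split}
v^\pm(t,x)={}&V(z)+\sigma\eps^2\mu(V(z))\,\Theta(x/\eps)+\Gamma(x-x_j,s_j)\\
&-r\,p(s_j)\,e\cdot\chi(y,s_j)\,\psi_{\eps/5}(x-x_j)+r\,\psi_2(y)\,Y^\pm(t,y),
\end{split}
\end{equation}
where
$$Y^-=\lambda\beta(s_j)Z(y,\theta_j),\qquad Y^+=\lambda\beta(s_j)Z(y,0)+\kappa p_*\tilde\beta(s_j)\big(S(\theta_j)-\theta_j\big).$$
The terms that involve $j$ vanish near the boundary of the cell of $x_j$, so $v^\pm$ is smooth. Moreover
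\begin{equation}\label{eq:close}
v^\pm=V(z)+o(1).
\end{equation}

\begin{lem}\label{lem:barrier}
There is $M$, depending only on $d$ and $\cQ$, such that the following holds. If $k\geq M+1$, $\sigma$ is as in Lemma \ref{lem:V}, and $\eps$ is small depending on $k$ and $\sigma$, then $\cN[v^+]>0$ and $\cN[v^-]<0$ in $\R\times\R^d$.
\end{lem}

\begin{proof}
{\it Step 1: Away from the inclusions.} Assume that $|y|\geq4$. Then $a=1$, $g=0$ and $\psi_2=0$. By \eqref{eq:Gamma1} and \eqref{eq:close},
$$\cN[v]=cV'(z)-\Delta v-f_0(V(z))-\sigma\beta(V(z))+o(1).$$
Write $\varphi_j=\varphi((x-x_j)/\eps)$. The Laplacians of the second and third terms of \eqref{eq:v} are respectively
$$\sigma\mu(V(z))(\varphi_j-1)+O_*(\eps)\qquad\hbox{and}\qquad\mp\frac mr\,\omega(s_j)\psi_4(y)-\sigma\mu(s_j)\varphi_j.$$
We also have $\mu(s_j)=\mu(V(z))+O_*(\eps)$. By Lemma \ref{lem:chi}$(ii)$, the fourth term is a harmonic function of size $O_*(r^d|x-x_j|^{1-d})$, cut off at distance of order $\eps$. Its Laplacian is $O_*(r^d\eps^{-d-1})=O_*(r/\eps)=o(1)$. Using \eqref{eq:V}, we obtain
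$$\cN[v^\pm]=(c-c^\pm)V'(z)\pm\frac{\sigma\ell}k\pm\frac mr\,\omega(s_j)\psi_4(y)+o(1).$$
This has the required sign for small $\eps$.\smallskip

{\it Step 2: Expansion near an inclusion.} Assume now that $|y|\leq4$, and write $s=s_j$. In this region $\psi_4(y)=\psi_{\eps/5}(x-x_j)=1$. A Taylor expansion of the first two terms of \eqref{eq:v} at $x_j$ gives $v=A(s)+rw(t,y)$, with
\begin{equation}\label{eq:w}
w=-p(s)\,e\cdot(y+\chi(y,s))+\frac{\Gamma(ry,s)-\Gamma(0,s)}r+\psi_2Y+o(1).
\end{equation}
The remainder is $o(1)$ in $C^2(\overline B_4)$ as a function of $y$. In particular $v-s=o(1)$ and $\nabla v=O_*(1)$.

Since $r\theta_j'=O_*(1)$, we have $\partial_tv^-=O_*(1)$ and
$$\partial_tv^+=\psi_2(y)\,\tilde\beta(s)\,S'(\theta_j)\,A'(s)\,c\,p(s)+O_*(1).$$
The displayed term is the only place where $S'$ appears, and it is nonnegative because $c>0$. Let $T^+\geq0$ be its product with $r\,a(y,s)/m$, and let $T^-=0$.

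We multiply \eqref{eq:N} by $r\,a(y,s)/m$. All terms of size $O_*(1)$ in \eqref{eq:N} then become $o(1)$. Replacing $v$ by $s$ in $\nabla_ya/a$ and in $\beta$ also costs $o(1)$. Moreover $a(y,s)\lambda/m=1$ wherever $\beta(s)g\neq0$. Therefore
\begin{equation}\label{eq:inner0}
\frac{r\,a(y,s)}m\,\cN[v^\pm]=T^\pm-\frac1m\cL_sw-\beta(s)\,g\Big(y,\frac v\delta\Big)+o(1).
\end{equation}

Set $\vartheta^-=\theta_j$ and $\vartheta^+=0$. We apply $m^{-1}\cL_s$ to each term of \eqref{eq:w}.
\begin{itemize}
\item The first term gives $0$, by Lemma \ref{lem:chi}.
\item The second gives $\Sigma(y,s)+o(1)$, by \eqref{eq:Gamma}.
\item The part of $\psi_2Y$ containing $Z$ gives $-\beta(s)G(y,\vartheta^\pm)+O(\beta(s)/k^2)$, by Lemma \ref{lem:Z}.
\item The part of $\psi_2Y^+$ containing $S$ gives $O(\tilde\beta(s)/k)$, since $a=1$ on the support of $\nabla\psi_2$ and $\kappa/m=1/k$.
\end{itemize}
With \eqref{eq:G} and the definition of $\Sigma$, formula \eqref{eq:inner0} becomes
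\begin{equation}\label{eq:inner}
\begin{split}
\frac{r\,a(y,s)}m\,\cN[v^\pm]={}&T^\pm\pm\omega(s)-\beta(s)\,Q(e)\,(1-\cos\vartheta^\pm)\,\varphi(y)\\
&+\beta(s)\Big[g(y,\vartheta^\pm-e\cdot y)-g\Big(y,\frac{v^\pm}\delta\Big)\Big]+O\Big(\frac{\tilde\beta(s)}k\Big)+o(1).
\end{split}
\end{equation}

{\it Step 3: The phase.} The term containing the bracket vanishes unless $s\in\supp\beta$ and $|y|\leq1/2$. In that case $y+\chi=\kappa y$, $\tilde\beta(s)=\psi_2(y)=1$ and $|p(s)-p_*|\leq1/k$. By \eqref{eq:Gamma2} and Lemma \ref{lem:Z}, the terms of \eqref{eq:w} containing $\Gamma$ and $Z$ are $O(\lambda)+o(1)$. Since $r/\delta=1/(\kappa p_*)$ and $\lambda/\kappa=1/k$, we find
\begin{equation}\label{eq:phase}
\frac{v^-}\delta=\theta_j-e\cdot y+O\Big(\frac1k\Big)+o(1),\qquad\frac{v^+}\delta=S(\theta_j)-e\cdot y+O\Big(\frac1k\Big)+o(1).
\end{equation}

{\it Step 4: Conclusion.} For the lower barrier, \eqref{eq:phase} shows that the bracket in \eqref{eq:inner} is $O(1/k)+o(1)$. Since $Q(e)\geq0$, we get
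$$\frac{r\,a(y,s)}m\,\cN[v^-]\leq-\omega(s)+\frac{C\tilde\beta(s)}k+o(1).$$

For the upper barrier, $1-\cos\vartheta^+=0$. If $\dist(S(\theta_j),2\pi\Z)\leq1/k$, the bracket is again $O(1/k)+o(1)$, by \eqref{eq:phase} and the periodicity of $g$. Otherwise $S'(\theta_j)\geq\Lambda$ by \eqref{eq:S}. For $s\in\supp\beta$ and $|y|\leq1/2$ we have $p(s)\geq p_*/2$, so \eqref{eq:Lambda} then gives
$$T^+\geq\frac r\lambda\,\Lambda\,\frac{c\,p_*}4\geq2\max|g|.$$
Thus $T^+$ dominates the bracket. In both cases,
$$\frac{r\,a(y,s)}m\,\cN[v^+]\geq\omega(s)-\frac{C\tilde\beta(s)}k+o(1).$$

The constant $C$ in these two inequalities depends only on $d$ and $\cQ$, and we fix $M\geq C$. Then $\omega-C\tilde\beta/k\geq\ell/k$, and the claim follows for small $\eps$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Take $M$ from Lemma \ref{lem:barrier}. Choose $k\geq\max\{M+1,2/p_*\}$ so large that the right side of \eqref{eq:cpm} is at most $\eta$. Choose next $\sigma$, and then $\eps$, so small that Lemmas \ref{lem:bistable}, \ref{lem:V} and \ref{lem:barrier} apply. None of these choices depends on $e$, $Q$ or $c$. Statement $(i)$ was checked in Section \ref{sec:medium}, and $(ii)$ is Lemma \ref{lem:bistable}.

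Let $u^\pm=\Psi(y,v^\pm)$. By Lemma \ref{lem:barrier}, $\pm\cP[u^\pm]>0$. Recall that $\Psi(y,\cdot)$ is increasing and equals the identity outside $J$. In view of \eqref{eq:ends} and \eqref{eq:close}, for small $\eps$ the functions $u^+$ and $u^-$ are an upper and a lower barrier with direction $e$. The speed of $u^-$ is $c^-$, and that of $u^+$ is any number in $(\max\{c^+,0\},1]$. Lemma \ref{lem:comp} yields
$$c^-\leq c_Q^*(e)\leq\max\{c^+,0\}.$$
Statement $(iii)$ now follows from \eqref{eq:cpm}.\qed

\section{Admissible speeds in higher dimensions}

It remains to choose the friction $Q$. Polynomial approximation gives the uniform estimate, and a fixed point argument removes the error on $E$.

\begin{proof}[Proof of Theorem \ref{th:main}]
If $c\equiv0$, take $f=f_0$. Otherwise, by the two transformations of Section \ref{sec:prelim}, we may assume that $c\geq0$ and $\max c=1/2$. Points of $E$ where $c$ vanishes will be covered by $(iii)$. Discarding them, and adding a point if necessary, we may assume that $E=\{\zeta_1,\dots,\zeta_N\}$ is a nonempty subset of $\{c>0\}$.\smallskip

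{\it Step 1: A family of polynomials.} Fix $\alpha>0$ such that $10\alpha\leq\eta$ and $6\alpha\leq\min_Ec$. Let $\tilde c=\min\{c,2c-6\alpha\}$. Then
$$c-6\alpha\leq\tilde c\leq c,\qquad\tilde c=c\ \hbox{ on }E,\qquad\tilde c\leq-4\alpha\ \hbox{ on }\{c\leq\alpha\}.$$
By the Weierstrass theorem, followed by a small correction by interpolation on $E$, there are real polynomials $P,P_1,\dots,P_N$ such that, on $\Sp$,
$$|P-\tilde c|\leq\alpha,\qquad P=c\ \hbox{ on }E,\qquad\sum_{i=1}^N|P_i|\leq2,\qquad P_i(\zeta_l)=\begin{cases}1&\hbox{if }l=i,\\0&\hbox{if }l\neq i.\end{cases}$$
For $\tau\in X:=[-\alpha,\alpha]^N$, set $P_\tau=P+\sum_i\tau_iP_i$ and $Q_\tau=1-P_\tau$. On $\Sp$ we have $|P_\tau-\tilde c|\leq3\alpha$, and so $Q_\tau\geq1/2-3\alpha\geq0$.

We apply Proposition \ref{prop:key} to $\cQ=\{Q_\tau:\tau\in X\}$, with error $\alpha$. After the rescaling which multiplies speeds by $1/\nu$, we obtain smooth bistable reactions $f_\tau$, with $f_\tau-f_{\tau'}\to0$ uniformly as $\tau'\to\tau$. Their speed functions satisfy
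\begin{equation}\label{eq:final}
P_\tau-\alpha\leq c_\tau^*\leq\max\{P_\tau+\alpha,0\}\qquad\hbox{on }\Sp.
\end{equation}

{\it Step 2: Statements $(i)$ and $(iii)$ hold for every $\tau$.} Since $|P_\tau-c|\leq9\alpha$ and $c\geq0$, \eqref{eq:final} gives $|c_\tau^*-c|\leq10\alpha\leq\eta$. Next, $P_\tau(\zeta_i)=c(\zeta_i)+\tau_i\geq5\alpha$, so that
\begin{equation}\label{eq:brouwer}
c_\tau^*(\zeta_i)>0,\qquad|c_\tau^*(\zeta_i)-c(\zeta_i)-\tau_i|\leq\alpha.
\end{equation}
By the sign property in Theorem \ref{th:known}, $c_\tau^*\geq0$ on the whole sphere. On $\{c\leq\alpha\}$ we have $P_\tau+\alpha\leq0$. Hence $c_\tau^*=0$ there, by \eqref{eq:final}.\smallskip

{\it Step 3: Choice of $\tau$.} By \eqref{eq:brouwer}, the map
$$\tau\mapsto\big(\tau_i+c(\zeta_i)-c_\tau^*(\zeta_i)\big)_{1\leq i\leq N}$$
sends $X$ into itself. It is continuous by Lemma \ref{lem:cont}. Brouwer's theorem provides a fixed point, and for this $\tau$ we have $c_\tau^*=c$ on $E$.
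\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closure}]
Theorems \ref{th:known} and \ref{th:lip} show that $\mathcal A$ is contained in the closed set $\mathcal C$. It is dense there by Theorem \ref{th:main}. The function $1+\sqrt{|e_1|}$ is positive and not locally Lipschitz, so it is not admissible.

By Theorem \ref{th:lip}, every admissible function is $n$-Lipschitz on $B$, for some integer $n$ and some $B$ in a fixed countable basis of spherical caps. For given $n$ and $B$, the functions with this property form a closed subset of $\mathcal C$. This subset has empty interior, as one sees by adding a small non-Lipschitz function of the appropriate sign. Thus $\mathcal A$ is meagre in $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wulff}]
The support function $c(e)=\max_{x\in K}x\cdot e$ is continuous and positive, and $K=\{x:\ x\cdot e\leq c(e)\hbox{ for all }e\in\Sp\}$. Theorem \ref{th:main} gives a bistable equation with $(1-\eta)c\leq c^*\leq(1+\eta)c$. The two inclusions follow.
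\end{proof}

\end{document}
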